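\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[left=30mm,top=20mm,right=30mm,bottom=25mm]{geometry}

\newcommand{\MIP}{\mathrm{MIP}}
\newcommand{\LIN}{\textup{LIN-MIP}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\halt}{\mathrm{Halt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{RE-hardness of LCS games without parallel repetition}
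\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taller and Vidick proved that $\LIN^*_{1-\epsilon,s}=\RE$ for a fixed $s<1$ and every small $\epsilon>0$. Their proof combines $\MIP^*=\RE$ for constant-length answers, a parallel repetition theorem for entangled games, and H\r{a}stad's long-code test. We give a shorter proof that needs no parallel repetition. One question of the original game is hidden among dummy questions, and the answers to the dummies allow two players to select matching elements from their Fourier lists. The argument applies directly to all finite-dimensional strategies, synchronous or not.
\end{abstract}

\maketitle

\section{Introduction}

H\r{a}stad \cite{Has01} proved that it is NP-hard to tell whether a system of three-variable linear equations over $\mathbb{F}_2$ is almost satisfiable or far from satisfiable. Such a \emph{linear constraint system} (LCS) defines a game, in which Alice must solve a random equation and Bob must match her value on one of its variables. Taller and Vidick \cite{TV25} showed that the problem becomes RE-hard when the players share entanglement: there is an $s<1$ such that, for every small $\epsilon>0$, the halting problem reduces to distinguishing LCS games of value at least $1-\epsilon$ from those of value at most $s$. The difficulty lies in keeping $s$ fixed as $\epsilon$ tends to zero.

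Their proof has three components. It starts from $\MIP^*=\RE$ \cite{JNVWY}, in the form with constant-length answers due to Dong et al.\ \cite{Dong} (see also \cite{CM}). It then lowers the soundness by the parallel repetition theorem of Dinur, Steurer and Vidick \cite{DSV15}, and finally applies H\r{a}stad's long-code test. Repetition is needed because of the way the test is decoded. Fourier sampling gives each player a list of up to about $1/\epsilon$ answers, and each picks one at random. This loses a factor of order $\epsilon$, so the game being encoded must have soundness $O(\epsilon)$.

In this work we remove that loss, and with it the second component. We place a single question of a projection game $\G$ at a random position among $t-1$ dummy questions, which are the same for both players. When $t$ is large, the elements of a short list are almost always distinguished by their answers to the dummies. Each player can then pick the element whose dummy answers come first in lexicographic order, and the two choices match. The resulting LCS game $L$ satisfies
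\[
1-6\sqrt{1-\omega_q(L)}\;\le\;\sqrt{\omega_q(\G)+\frac{1}{\epsilon^2t}}\;,
\]
where $\omega_q$ is the quantum value. Thus any constant gap for $\G$ gives a gap for $L$ that is independent of $\epsilon$.

A second simplification concerns the shared state. The analysis in \cite{TV25} builds both decoding measurements from Bob's operators. It is carried out for synchronous strategies, and a further argument extends it to general ones. We build one of the two measurements from an average of Alice's operators, and a single triangle inequality then handles every state. The hardness result of \cite{Dong,CM} is the only input to our main theorem beyond textbook facts.

The constant $s$ in our main theorem depends on the constants in that hardness result. To obtain a numerical value, we may apply the same inequality to a repeated game. This gives soundness $35/36+\delta$ against all strategies, for any $\delta>0$. Taller and Vidick obtain this bound for synchronous strategies, and sketch the bound $119/120+\delta$ for general ones.

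We turn to related work. The three-bit test and its Fourier expansion are H\r{a}stad's. We take from \cite{TV25} the use of squared operator Fourier coefficients as measurements, and the honest strategy. O'Donnell and Yuen obtained a similar hardness result in unpublished work; see \cite{MS24}. Dummy questions go back to Feige and Kilian \cite{FK00}, and our way of using them is Khot's smooth label cover \cite{Kho02} with just one projected coordinate. In those papers the dummies accompany repetition. Our observation is that, for the present theorem, they can replace it. The counting step that we use is a weak form of Bondy's theorem \cite{Bon72}, and replacing folding by a random sign is a standard device \cite[Chapter~7]{OD14}.

Very recently, Fu, Yu, Zhang and Zhao \cite{FYZZ26} and Xu \cite{Xu26} proved the stronger statement with $\epsilon=0$. The first of these papers reaches soundness $0.9135$ by parallel repetition and Fourier decoding, in a system that has three disjoint families of variables, as ours does. Both papers encode computations directly and do not assume $\MIP^*=\RE$. Their proofs are much longer than ours and rely on the operator-algebraic results of \cite{ALT26}. Our method does not give perfect completeness.

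Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:games} introduces the two types of games that we need. Section~\ref{sec:test} defines and analyzes the test. Section~\ref{sec:main} deduces the main theorem, and Section~\ref{sec:constant} gives the numerical soundness bound.

\section{Preliminaries}\label{sec:prelim}

All probability spaces are finite and all Hilbert spaces are finite-dimensional. We write $[t]=\{1,\dots,t\}$.

\subsection{Random vectors}
For a random vector $\xi$ in a Hilbert space, put $\|\xi\|_2=(\E\|\xi\|^2)^{1/2}$. Conditional expectation given a random variable $w$ is the orthogonal projection onto the space of functions of $w$. Hence, whenever $\zeta$ is a function of $w$,
\begin{equation}\label{eq:pyth}
\|\xi-\E[\xi\mid w]\|_2^2+\|\E[\xi\mid w]-\zeta\|_2^2=\|\xi-\zeta\|_2^2\;.
\end{equation}

\subsection{Boolean functions}
Let $S$ be a finite set, possibly empty. For $\beta\subseteq S$ and $g\in\{\pm1\}^S$, let $\chi_\beta(g)=\prod_{a\in\beta}g(a)$. A family $(\xi_g)$ of vectors or operators has Fourier coefficients $\hat\xi_\beta=\E_g[\chi_\beta(g)\xi_g]$, where $g$ is uniform. For vectors, Parseval's identity reads $\sum_\beta\|\hat\xi_\beta\|^2=\E_g\|\xi_g\|^2$. If $(B_g)$ are Hermitian operators, then so are the $\hat B_\beta$. Applying the identity to $(B_g\phi)$ for every vector $\phi$ gives
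\begin{equation}\label{eq:parseval}
\sum_{\beta\subseteq S}\hat B_\beta^2=\E_g[B_g^2]\;.
\end{equation}
For a map $p:S\to S'$ and $\beta\subseteq S$, let $p_2(\beta)$ be the set of points of $S'$ that have an odd number of preimages in $\beta$. Then $\chi_\beta(f\circ p)=\chi_{p_2(\beta)}(f)$ for every $f\in\{\pm1\}^{S'}$.

\subsection{Nonlocal games}
In a \emph{nonlocal game} $\G$, a pair of questions $(q,r)$ is drawn from a distribution $\pi$. Alice answers $q$ with $a$, Bob answers $r$ with $b$, and they win if a predicate $D(q,r,a,b)$ equals $1$.

A \emph{strategy} consists of a unit vector $\psi\in\calH_A\otimes\calH_B$ and positive operator-valued measures (POVMs) $\{P^q_a\}_a$ on $\calH_A$ and $\{Q^r_b\}_b$ on $\calH_B$. The answers $(a,b)$ have probability $\langle\psi,P^q_aQ^r_b\psi\rangle$. Here and below we omit tensor products with the identity, so that Alice's operators commute with Bob's. The \emph{quantum value} $\omega_q(\G)$ is the supremum of the winning probability. Shared randomness does not increase it. By Naimark dilation, we may always take the measurements to be projection-valued (PVMs).

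A strategy is \emph{synchronous} if $\psi=d^{-1/2}\sum_je_j\otimes e_j\in\C^d\otimes\C^d$ and each question $q$ has one PVM $P^q$, with Alice measuring $P^q$ and Bob its transpose. The answers $(a,b)$ then have probability $\frac1d\Tr(P^q_aP^r_b)$. The supremum over these strategies is denoted by $\omega_q^s(\G)$, and it is at most $\omega_q(\G)$. A synchronous strategy is \emph{oracularizable} if $P^q$ and $P^r$ commute whenever $\pi(q,r)>0$. A strategy is \emph{perfect} if it wins with probability $1$.

\section{Projection and LCS games}\label{sec:games}

\subsection{Projection games}
By a \emph{projection game} with answer set $\calO$ we mean a game of the following form. Each question $u$ of Alice has a set $\Sigma_u\subseteq\calO$ of admissible answers, which may be empty. Each question pair $(u,v)$ has a map $p_{uv}:\Sigma_u\to\calO$. The answers $(a,b)$ win if $a\in\Sigma_u$ and $b=p_{uv}(a)$.

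Any game $\G_0$, with answer set $\calO_0$ and predicate $D$, yields a projection game $\G_0^{proj}$ by oracularization. Sample $(q,r)$ as in $\G_0$, and a uniform $c\in\{1,2\}$. Alice receives $u=(q,r)$. Bob receives $v=(1,q)$ if $c=1$, and $v=(2,r)$ if $c=2$. We set $\Sigma_u=\{(a,b):D(q,r,a,b)=1\}$, and let $p_{uv}$ return the $c$-th entry.

The following lemma is standard, and \cite[Claim~2.8]{DSV15} has a sharper bound. We include a proof of the form that we need.

\begin{lem}\label{lem:proj}
If $\G_0$ has a perfect oracularizable strategy, then $\G_0^{proj}$ has a perfect synchronous strategy. For every $\G_0$,
\[
1-\omega_q(\G_0^{proj})\ge\frac{(1-\omega_q(\G_0))^2}{16|\calO_0|}\;.
\]
\end{lem}

\begin{proof}
For the first statement, use the PVM $\{P^q_aP^r_b\}_{a,b}$ on the question $(q,r)$, and the PVMs $P^q$ and $P^r$ on the questions $(1,q)$ and $(2,r)$. Alice's pair is distributed as the answers in $\G_0$, so it is admissible, and Bob's answer equals its $c$-th entry.

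For the second, take a projective strategy for $\G_0^{proj}$ that loses with probability $\eta$. It loses with probability at most $2\eta$ given either value of $c$. We may assume that Alice answers in $\calO_0^2$ and Bob in $\calO_0$. Let $P^{qr}_a$ be the projection for Alice's first entry being $a$, and let $Q^q$ and $R^r$ be Bob's PVMs for $(1,q)$ and $(2,r)$. The operators $\bar P^q_a=\E[P^{qr}_a\mid q]$ form a POVM. By \eqref{eq:pyth} and the case $c=1$,
\[
\sum_a\|(P^{qr}_a-\bar P^q_a)\psi\|_2^2
\le\sum_a\|(P^{qr}_a-Q^q_a)\psi\|_2^2
=2-2\sum_a\E\langle\psi,P^{qr}_aQ^q_a\psi\rangle\le4\eta\;.
\]
Let $W^{qr}_a$ be the projection $\sum_bD(q,r,a,b)R^r_b$. The case $c=2$ gives $\sum_a\E\langle\psi,W^{qr}_aP^{qr}_a\psi\rangle\ge1-2\eta$. Replacing $P^{qr}_a$ by $\bar P^q_a$ turns this sum into the winning probability of the strategy $(\psi,\bar P,R)$ in $\G_0$. By Cauchy--Schwarz, the replacement changes the sum by at most $\sum_a\|(P^{qr}_a-\bar P^q_a)\psi\|_2\le2\sqrt{|\calO_0|\eta}$. Therefore
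\[
1-\omega_q(\G_0)\le2\eta+2\sqrt{|\calO_0|\eta}\le4\sqrt{|\calO_0|\eta}\;.\qedhere
\]
\end{proof}

\subsection{Linear constraint system games}
We write bits multiplicatively. All our linear equations have the form $xyz=\sigma$, where $x,y,z$ are distinct $\{\pm1\}$-valued variables and $\sigma\in\{\pm1\}$. A distribution on equations defines an \emph{LCS game}. Alice receives a random equation and returns values for its variables. Bob receives one of these variables, chosen uniformly, and returns a value for it. They win if Alice's values satisfy the equation and the two players agree on Bob's variable.

\section{The long code test with dummy questions}\label{sec:test}

Fix a projection game $\G$ with question distribution $\pi$ and answer set $\calO$, a number $0<\epsilon\le1/2$, and an integer $t\ge1$.

\begin{definition}[The test $L^\epsilon(t,\G)$]\label{def:test}
This is the LCS game whose equation is sampled as follows.
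\begin{enumerate}
\item Draw $(u_1,v_1),\dots,(u_t,v_t)$ from $\pi$ and a uniform $i\in[t]$, all independently. Put
\[
\bu=(u_1,\dots,u_t),\qquad \bv=(i;\,u_1,\dots,u_{i-1},v_i,u_{i+1},\dots,u_t)\;.
\]
Let $\Sigma=\prod_j\Sigma_{u_j}$. Let $p:\Sigma\to\calO^t$ apply $p_{u_iv_i}$ to coordinate $i$ and leave all other coordinates unchanged.
\item Independently draw uniform $f:\calO^t\to\{\pm1\}$, $g:\Sigma\to\{\pm1\}$ and $\sigma\in\{\pm1\}$, and a function $\mu:\Sigma\to\{\pm1\}$ whose values are independent and equal to $-1$ with probability $\epsilon$. Put $h=\sigma\cdot(f\circ p)\cdot g\cdot\mu$.
\item Output the equation
\[
x_{\bv,f}\;y_{\bu,g}\;z_{\bu,h}=\sigma\;,
\]
where $x$, $y$ and $z$ are three disjoint families of variables.
\end{enumerate}
\end{definition}

Note that $(\bu,\bv)$ determines $\Sigma$ and $p$, and that $\bu$ is independent of $i$.

\begin{prop}[Soundness]\label{prop:sound}
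If some strategy wins $L^\epsilon(t,\G)$ with probability $1-\eta$, then
\[
1-6\sqrt\eta\;\le\;\sqrt{\omega_q(\G)+\frac1{\epsilon^2t}}\;.
\]
\end{prop}

\begin{proof}
We may assume that the measurements are projective and that Alice always satisfies her equation. Her three answers then correspond to commuting Hermitian unitaries $A_1,A_2,A_3$, which depend on the equation and satisfy $A_1A_2=\sigma A_3$. Let $X=X^{\bv}_f$, $Y=Y^{\bu}_g$ and $Z=Z^{\bu}_h$ be Bob's Hermitian unitaries for the three variables, and let $\psi$ be the shared state. Averaging over the randomness of the test, define
\[
F=F^{\bv}_f=\E[A_1\mid\bv,f]\;,\qquad \xi=\E[\sigma FY\psi\mid\bu,\bv,h]\;.
\]
Thus $F$ is a Hermitian contraction on Alice's space.

\begin{claim}\label{claim:norm}
We have $\|\xi\|_2\ge1-6\sqrt\eta$.
\end{claim}

\begin{proof}
Put $d_1=\|(A_1-X)\psi\|_2$, $d_2=\|(A_2-Y)\psi\|_2$ and $d_3=\|(A_3-Z)\psi\|_2$. Then $d_j^2/4$ is the probability of losing given that Bob receives the $j$-th variable. Hence $\sum_jd_j^2=12\eta$, and $\sum_jd_j\le6\sqrt\eta$. Since $X\psi$ is a function of $(\bv,f)$, equation \eqref{eq:pyth} gives $\|(F-A_1)\psi\|_2\le d_1$. The identity
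\[
FY-\sigma Z=Y(F-A_1)+A_1(Y-A_2)+\sigma(A_3-Z)
\]
now shows that $\|\sigma FY\psi-Z\psi\|_2\le d_1+d_2+d_3\le6\sqrt\eta$. Since $Z\psi$ is a function of $(\bu,\bv,h)$, a second use of \eqref{eq:pyth} gives $\|\xi-Z\psi\|_2\le6\sqrt\eta$. Finally, $\|Z\psi\|_2=1$.
\end{proof}

It remains to show that $\|\xi\|_2^2\le\omega_q(\G)+1/(\epsilon^2t)$. Fix $(\bu,\bv)$. Then $h$ is uniform on $\{\pm1\}^\Sigma$, and $\xi$ is a function of $h$. We have $\chi_\beta(h)=\sigma^{|\beta|}\chi_{p_2(\beta)}(f)\chi_\beta(g)\chi_\beta(\mu)$, and $\sigma,f,g,\mu$ are independent. So for every $\beta\subseteq\Sigma$,
\[
\hat\xi_\beta=\E_{\sigma,f,g,\mu}\big[\chi_\beta(h)\,\sigma F^{\bv}_fY^{\bu}_g\psi\big]
=\mathbf 1[\,|\beta|\text{ odd}\,]\,(1-2\epsilon)^{|\beta|}\,\hat F^{\bv}_{p_2(\beta)}\hat Y^{\bu}_\beta\psi\;.
\]

By \eqref{eq:parseval}, the operators $(\hat Y^{\bu}_\beta)^2$, for $\beta\subseteq\Sigma$, form a POVM on $\calH_B$. The operators $(\hat F^{\bv}_\alpha)^2$, for $\alpha\subseteq\calO^t$, sum to at most the identity. We make them a POVM on $\calH_A$ by adding the remainder to the outcome $\varnothing$. Consider the experiment that samples $(\bu,\bv)$ and performs these two measurements on $\psi$, producing two lists $\beta$ and $\alpha$. Given $(\bu,\bv)$, the outcome $(\alpha,\beta)$ has probability at least $\|\hat F^{\bv}_\alpha\hat Y^{\bu}_\beta\psi\|^2$. Parseval's identity for $\xi$, averaged over $(\bu,\bv)$, therefore gives
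\begin{equation}\label{eq:lists}
\|\xi\|_2^2\le\E\big[(1-2\epsilon)^{2|\beta|}\,\mathbf 1_{\mathcal E}\big],
\qquad\text{where }\ \mathcal E=\{\beta\ne\varnothing\text{ and }\alpha=p_2(\beta)\}\;.
\end{equation}
Call a coordinate \emph{bad} for $\beta$ if two elements of $\beta$ differ in that coordinate and nowhere else, and \emph{good} otherwise. We split the expectation in \eqref{eq:lists} according to whether $i$ is bad or good.

\smallskip
\emph{The bad part is at most $1/(\epsilon^2t)$.} Given $(\bu,\bv)$, the list $\beta$ has probability $\|\hat Y^{\bu}_\beta\psi\|^2$, which depends on $\bu$ alone. Hence $i$ is independent of $\beta$. Each pair of elements of $\beta$ makes at most one coordinate bad, so $\Pr[\,i\text{ bad}\mid\beta\,]\le|\beta|^2/t$. The bound follows because $n(1-2\epsilon)^n\le ne^{-2\epsilon n}\le1/\epsilon$ for every $n\ge0$.

\smallskip
\emph{The good part is at most $\omega_q(\G)$.} Fix an order on $\calO$, and consider the following strategy for $\G$. The players share $\psi$, with the recipient of $u$ holding $\calH_B$ and the recipient of $v$ holding $\calH_A$. Using shared randomness, they sample $i$ and $(u_j)_{j\ne i}$ as in the test. They take their actual questions to be $u_i$ and $v_i$. The first player now knows $\bu$ and measures $\beta$, and the second knows $\bv$ and measures $\alpha$. This reproduces the experiment above. Each player then follows the same rule:
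\begin{quote}
Select the element of your list whose restriction to $[t]\setminus\{i\}$ is lexicographically least, and answer with its $i$-th coordinate.
\end{quote}
If the list is empty or there is a tie, the player gives a fixed arbitrary answer.

Suppose that $\mathcal E$ holds and $i$ is good. The elements of $\beta$ then have distinct restrictions to $[t]\setminus\{i\}$, and $p$ preserves these restrictions. Thus $p$ is injective on $\beta$, so $\alpha=p_2(\beta)=p(\beta)$, and neither list has a tie. If the first player selects $a\in\beta$, the second therefore selects $p(a)$. Their answers are $a_i\in\Sigma_{u_i}$ and $p_{u_iv_i}(a_i)$, and they win. Hence $\Pr[\,\mathcal E\text{ and }i\text{ good}\,]\le\omega_q(\G)$.

\smallskip
Adding the two parts and using Claim~\ref{claim:norm} proves the proposition.
\end{proof}

\begin{lem}[Completeness]\label{lem:complete}
If $\G$ has a perfect synchronous strategy, then
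\[
\omega_q^s(L^\epsilon(t,\G))\ge1-\epsilon/3\;.
\]
\end{lem}

\begin{proof}
Let $P^u$ and $P^v$ be the PVMs of the perfect strategy. For every question $u$ of positive probability, $P^u_a=0$ unless $a\in\Sigma_u$. Let $P^{\bu}=\bigotimes_jP^{u_j}$, and let $P^{\bv}$ be the same product with the $i$-th factor replaced by $P^{v_i}$. Suppose that Alice measures $P^{\bu}$ on $t$ copies of the maximally entangled state and obtains $a$. Then $a\in\Sigma$. Bob obtains $a$ if he measures the transpose of $P^{\bu}$, and $p(a)$ if he measures the transpose of $P^{\bv}$.

For the variable $x_{\bv,f}$, measure $P^{\bv}$ and apply $f$ to the outcome. For $y_{\bu,g}$ or $z_{\bu,h}$, measure $P^{\bu}$ and apply $g$ or $h$, respectively. For an equation, measure $P^{\bu}$ to obtain $a$, and answer
\[
\big(f(p(a)),\ g(a),\ \sigma f(p(a))g(a)\big)\;.
\]
Each of these measurements merges outcomes of a PVM, so together they define a synchronous strategy. Alice satisfies the equation and agrees with Bob on the first two variables. Her third answer is $h(a)\mu(a)$, while Bob's is $h(a)$. Given $\bu$, the outcome $a$ is independent of $\mu$, so these two answers differ with probability $\epsilon$.
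\end{proof}

\section{Main result}\label{sec:main}

\subsection{MIP* and LIN-MIP*}
Call a family of games $(\G_M)$, indexed by strings $M$, \emph{efficient} if its questions can be sampled and its predicate evaluated in time polynomial in $|M|$, and its answer set is a fixed finite set. In particular, the questions have polynomial length.

A language belongs to $\MIP^*_{c,s}[\mathrm{poly},O(1)]$ if some efficient family has $\omega_q(\G_M)\ge c$ for $M$ in the language, and $\omega_q(\G_M)\le s$ for all other $M$. Following \cite{TV25}, the class $\LIN^*_{c,s}[\mathrm{poly},O(1)]$ is obtained by allowing only LCS games and using $\omega_q^s$ in place of $\omega_q$.\footnote{As in \cite{TV25}, the uniform choice of one of three variables is treated as exact. Every other random choice that we add uses a constant number of fair coins.} Let $\halt$ be the set of Turing machines that halt on the empty input.

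Our starting point is the theorem of Dong et al. That its perfect strategies are oracularizable was observed by Culf and Mastel.

\begin{theorem}[{\cite[Section~6]{Dong}, \cite[proof of Lemma~6.4]{CM}}]\label{thm:input}
There are a constant $s_0<1$ and an efficient family $(\G_M)$ with the following properties. If $M\in\halt$, then $\G_M$ has a perfect oracularizable strategy. Otherwise, $\omega_q(\G_M)\le s_0$.
\end{theorem}

\subsection{The theorem of Taller and Vidick}

\begin{theorem}\label{thm:main}
There is a constant $s<1$ such that, for every $\epsilon>0$, some efficient family $(L_M)$ of LCS games, with three distinct variables in each equation, satisfies
\[
M\in\halt\ \Longrightarrow\ \omega_q^s(L_M)\ge1-\epsilon\;,\qquad
M\notin\halt\ \Longrightarrow\ \omega_q(L_M)\le s\;.
\]
In particular, $\halt\in\LIN^*_{1-\epsilon,s}[\mathrm{poly},O(1)]$ whenever $0<\epsilon<1-s$.
\end{theorem}

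Since $\omega_q^s\le\omega_q$, the theorem gives hardness for the synchronous and the quantum value at once. It also gives $\LIN^*_{1-\epsilon,s}=\RE$ in the usual way: $\halt$ is RE-complete under polynomial-time reductions, and a value greater than $s$ can be certified by enumerating strategies.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\G_M)$ be the family of Theorem~\ref{thm:input}, with answer set $\calO_0$. Put
\[
\gamma=\frac{(1-s_0)^2}{32|\calO_0|}\;,\qquad s=1-\frac{(1-\sqrt{1-\gamma})^2}{36}<1\;.
\]
Neither constant depends on $\epsilon$. By decreasing $\epsilon$, we may assume that $\epsilon=2^{-m}$ for an integer $m\ge1$. Let $t$ be a power of two with $1/(\epsilon^2t)\le\gamma$, and set
\[
L_M=L^\epsilon(t,\G_M^{proj})\;.
\]

To sample an equation, we run the sampler of $\G_M$ a constant number $t$ of times, list each $\Sigma_{u_j}$ with $|\calO_0|^2$ evaluations of the predicate, and toss a constant number of coins. The functions $f,g,h$ are tables of constant size. The answers have three bits and one bit, and are checked by reading the equation. So $(L_M)$ is efficient.

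If $M\in\halt$, Lemmas~\ref{lem:proj} and~\ref{lem:complete} give $\omega_q^s(L_M)\ge1-\epsilon$. If $M\notin\halt$, Lemma~\ref{lem:proj} gives $\omega_q(\G_M^{proj})\le1-2\gamma$. By Proposition~\ref{prop:sound}, the losing probability $\eta$ of any strategy for $L_M$ then satisfies $1-6\sqrt\eta\le\sqrt{1-\gamma}$. That is, $1-\eta\le s$.
\end{proof}

\section{The soundness parameter}\label{sec:constant}

The proof of the main theorem is now complete. This section recovers the numerical bounds of \cite{TV25}, and it is the only place where repetition is used. The number of repetitions does not depend on $\epsilon$.

Let $\G^{\otimes k}$ be the game in which the players receive $k$ independent question pairs of $\G$ and must win on all of them. By \cite[Theorem~1.1]{DSV15}, there are constants $C,c>0$ such that every projection game satisfies
\begin{equation}\label{eq:dsv}
\omega_q(\G^{\otimes k})\le\big(1-C(1-\omega_q(\G))^c\big)^{k/2}\;.
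\end{equation}

\begin{corollary}
For every $0<\delta<1/36$, Theorem~\ref{thm:main} holds with $s=35/36+\delta$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:proj} and \eqref{eq:dsv}, there is a constant $k$ such that $\G'_M=(\G_M^{proj})^{\otimes k}$ has quantum value at most $\delta^2$ for all $M\notin\halt$. These games form an efficient family of projection games, whose admissible sets and maps are products. For $M\in\halt$, the $k$-th tensor power of the strategy in Lemma~\ref{lem:proj} is a perfect synchronous strategy for $\G'_M$.

Run the preceding proof with $\G'_M$ in place of $\G_M^{proj}$, choosing $t$ so that $1/(\epsilon^2t)\le\delta^2$. Efficiency and completeness are unchanged. For $M\notin\halt$, Proposition~\ref{prop:sound} gives $1-6\sqrt\eta\le2\delta$. Hence $\eta\ge(1-2\delta)^2/36\ge1/36-\delta$.
\end{proof}

\begin{thebibliography}{FYZZ26}

\bibitem[ALT26]{ALT26}
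V.~Alekseev, J.~Liu and A.~Thom, \emph{Spectral gap, internality of relative commutants, and non-hyperlinear groups}, arXiv:2609.37761, 2026.

\bibitem[Bon72]{Bon72}
J.~A. Bondy, \emph{Induced subsets}, J. Combin. Theory Ser. B \textbf{12} (1972), 201--202.

\bibitem[CM24]{CM}
E.~Culf and K.~Mastel, \emph{RE-completeness of entangled constraint satisfaction problems}, arXiv:2410.21223, 2024.

\bibitem[DFN+23]{Dong}
Y.~Dong, H.~Fu, A.~Natarajan, M.~Qin, H.~Xu and P.~Yao, \emph{The computational advantage of $\MIP^*$ vanishes in the presence of noise}, arXiv:2312.04360, 2023.

\bibitem[DSV15]{DSV15}
I.~Dinur, D.~Steurer and T.~Vidick, \emph{A parallel repetition theorem for entangled projection games}, Comput. Complexity \textbf{24} (2015), 201--254.

\bibitem[FK00]{FK00}
U.~Feige and J.~Kilian, \emph{Two-prover protocols---low error at affordable rates}, SIAM J. Comput. \textbf{30} (2000), 324--346.

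\bibitem[FYZZ26]{FYZZ26}
H.~Fu, N.~Yu, X.~Zhang and T.~Zhao, \emph{$\LIN^*=\RE$}, arXiv:2612.47621, 2026.

\bibitem[H\r{a}s01]{Has01}
J.~H\r{a}stad, \emph{Some optimal inapproximability results}, J. ACM \textbf{48} (2001), 798--859.

\bibitem[JNV+20]{JNVWY}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen, \emph{$\MIP^*=\RE$}, arXiv:2001.04383, 2020.

\bibitem[Kho02]{Kho02}
S.~Khot, \emph{Hardness results for coloring 3-colorable 3-uniform hypergraphs}, Proc. 43rd IEEE Symposium on Foundations of Computer Science, 2002.

\bibitem[MS24]{MS24}
H.~Mousavi and T.~Spirig, \emph{A quantum unique games conjecture}, arXiv:2409.20028, 2024.

\bibitem[O'D14]{OD14}
R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem[TV25]{TV25}
A.~Taller and T.~Vidick, \emph{Approximating the quantum value of an LCS game is RE-hard}, arXiv:2507.22444, 2025.

\bibitem[Xu26]{Xu26}
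H.~Xu, \emph{$\LIN^*=\RE$ with perfect completeness and optimal communication}, arXiv:2612.47756, 2026.

\end{thebibliography}

\end{document}
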